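\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}

\title{Quasi-Kernel Partitions in Infinite Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{quasi-kernel} is an independent set from which every vertex of a digraph is at distance at most two, and a \emph{quasi-sink} is a quasi-kernel of the reversed digraph. An infinite digraph need not have either. In 2009, Erd\H{o}s and Soukup conjectured that every digraph can be partitioned into two parts, one with a quasi-kernel and one with a quasi-sink. We show that every countable digraph can be partitioned into eight parts, four with a quasi-kernel and four with a quasi-sink.

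We also prove the conjecture, with two parts and in every cardinality, for digraphs without an infinite independent set and for orientations of comparability graphs of trees. The general two-part statement remains open.
\end{abstract}

\section{Introduction}

Our digraphs may be infinite. They have no loops or parallel edges, but two opposite edges are allowed. For a set $S$ of vertices of a digraph $D$, let $N^+[S]$ consist of $S$ and all out-neighbors of its members, and define $N^-[S]$ likewise with in-neighbors. Two vertices are \emph{neighbors} if an edge joins them in either direction, and $N(v)$ is the set of neighbors of $v$. An independent set $Q$ is a \emph{kernel} if $N^+[Q]=V(D)$, a \emph{quasi-kernel} if $N^+[N^+[Q]]=V(D)$, and a \emph{quasi-sink} if $N^-[N^-[Q]]=V(D)$. We say that $U\subseteq V(D)$ has a quasi-kernel or a quasi-sink if $D[U]$ does. The empty set has both.

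Chv\'atal and Lov\'asz~\cite{CL} prove that all finite digraphs have quasi-kernels. This fails for the tournament on $\mathbb Z$ whose edges point upwards, which has no quasi-sink either. However, $\{0\}$ is a quasi-kernel of the non-negative integers, and $\{-1\}$ is a quasi-sink of the negative ones. Erd\H{o}s and Soukup propose that this is the right form of the theorem for infinite digraphs.

\begin{conjecture}[Erd\H{o}s--Soukup Conjecture~\cite{ES}] \label{conj:es}
The vertex set of every digraph can be partitioned into a set with a quasi-kernel and a set with a quasi-sink.
\end{conjecture}

We call such a partition a \emph{split}. Erd\H{o}s and Soukup~\cite{ES} find splits in several classes of digraphs: those of finite chromatic number, the locally finite ones, those whose complement is locally finite, and those whose independent sets have bounded size. The survey of Erd\H{o}s, Gy\H{o}ri, Mezei, Salia and Tyomkyn~\cite{survey} states the conjecture for countable digraphs, where it is already open.

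For general digraphs, there is a theorem of Erd\H{o}s, Hajnal and Soukup (see~\cite{ES}): there are disjoint independent sets $A,B$ with $N^+[N^+[A]]\cup N^-[N^-[B]]=V(D)$. This does not give a partition, since one vertex may be needed both on a path from $A$ and on a path to $B$. Allowing more parts does not remove the difficulty, because that vertex still lies in only one of them. To our knowledge, no finite bound on the number of parts was known, even for countable acyclic digraphs.

\paragraph{Our contribution} We give such a bound for all countable digraphs.

\begin{restatable}{theorem}{theoEight} \label{theo:eight}
The vertex set of every countable digraph can be partitioned into eight (possibly empty) sets, of which four have a quasi-kernel and four have a quasi-sink.
\end{restatable}

This falls short of \cref{conj:es}: it needs eight parts instead of two, and it needs countability. We obtain the exact statement for two new classes of digraphs of arbitrary cardinality.

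\begin{restatable}{theorem}{theoAlpha} \label{theo:alpha}
Every digraph without an infinite independent set has a split.
\end{restatable}

This contains the results of~\cite{ES} on bounded independent sets and on locally finite complements. Call a vertex \emph{universal} if it is a neighbor of all other vertices.

\begin{restatable}{theorem}{theoUniversal} \label{theo:universal}
Suppose that every non-empty connected induced subdigraph of $D$ has a universal vertex or has no infinite independent set. Then $D$ has a split.
\end{restatable}

Here connectivity refers to the underlying undirected graph. \cref{theo:universal} applies to every orientation of the comparability graph of an order-theoretic tree, since the least element of a connected set is universal in it.

We take the language of CL steps from Rutschmann's work~\cite{Rut} on finite digraphs. He performs steps of the Chv\'atal--Lov\'asz process, considers the vertices that can be put into a quasi-kernel of what remains, and then looks for edges at these \emph{extendable} vertices. His counting argument has no infinite analogue, but our proof involves a similar search for edges. We run the process in both directions, and we try to give each vertex at which we step an edge to or from a vertex that further steps would isolate. The main new ingredient is to run \emph{two} processes on the same digraph, each of which repairs the steps of the other.

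\section{Preliminaries}

\paragraph{CL steps}
A \emph{signed vertex} is a pair $p=(v,\sigma)$ with $\sigma\in\{+,-\}$. It \emph{covers} the set $C(p)=N^\sigma[\{v\}]$, and its \emph{opposite} is $\bar p=(v,-\sigma)$. When we speak of neighbors, or of membership in a set of vertices, we identify $p$ with $v$. A \emph{signed set} is a set $P$ of signed vertices whose underlying vertices are distinct, and we put $C(P)=\bigcup_{p\in P}C(p)$.

Following~\cite{Rut}, we call the deletion of $C(p)$ a \emph{CL step} at $p$. For the sign $+$ this is the step of~\cite{CL}, and for the sign $-$ it is the same step in the reversed digraph. A \emph{CL sequence in} $F\subseteq V(D)$ is a finite sequence $X=(x_1,\dots,x_k)$ of signed vertices with
\[
x_a\in F\setminus\big(C(x_1)\cup\dots\cup C(x_{a-1})\big)\qquad\text{for } 1\le a\le k.
\]

We say that $p$ \emph{dominates} $q$ if they have the same sign and $q\in C(p)$. For $p$ and $q$ of the same sign, this is equivalent to $p\in C(\bar q)$. Every signed vertex dominates itself, and a signed set of one sign is independent exactly if no member dominates another. All our partitions come from the next lemma.

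\begin{lemma} \label{lemm:assemble}
Let $P$ be a signed set with $C(P)=V(D)$. Let $Q_1,\dots,Q_k\subseteq P$ be independent sets, each of a single sign, such that every member of $P$ is dominated by a member of $Q_1\cup\dots\cup Q_k$. Then $V(D)$ has a partition $V_1,\dots,V_k$ in which $V_a$ has a quasi-kernel if $Q_a$ has sign $+$, and a quasi-sink if $Q_a$ has sign $-$.
\end{lemma}
\begin{proof}
We may assume that the $Q_a$ are disjoint. Put $Q_a$ into $V_a$. Put every other member of $P$ into the part of a member of $Q_1\cup\dots\cup Q_k$ that dominates it. Put every remaining vertex into the part of a member of $P$ that covers it. All members of $P$ in $V_a$ have the sign of $Q_a$. Hence every vertex of $V_a$ is joined to $Q_a$ by a path of length at most two that lies in $V_a$ and has the required direction.
\end{proof}

We also need a standard extension of the fact that finite acyclic digraphs have kernels; see Richardson~\cite{Rich}.

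\begin{lemma} \label{lemm:kernel}
Every acyclic digraph in which all in-degrees are finite has a kernel.
\end{lemma}
\begin{proof}
We need a set $K$ such that, for each vertex $v$, we have $v\in K$ if and only if no in-neighbor of $v$ is in $K$. Each of these conditions involves finitely many vertices. Any finitely many of them are satisfied by a kernel of the finite acyclic digraph induced by the vertices involved. By compactness, all of them can be satisfied at once.
\end{proof}

The following notion plays the role of the extendable vertices of~\cite{Rut}.

\begin{definition}
Let $F\subseteq V(D)$. A vertex $w$, which need not lie in $F$, is \emph{thin in} $F$ if there is a CL sequence $X$ in $F\setminus\{w\}$ with $N(w)\cap F\subseteq C(X)$.
\end{definition}

A vertex that is not thin in $F$ has a neighbor in $F$, since otherwise the empty sequence would do. CL steps and finite deletions cannot make it thin.

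\begin{lemma} \label{lemm:monotone}
Let $X$ be a CL sequence in $F$, let $E$ be a finite set of vertices, and let $w$ be a vertex that does not occur in $X$. If $w$ is thin in $F\setminus(C(X)\cup E)$, then $w$ is thin in $F$.
\end{lemma}
\begin{proof}
Let $X'$ show that $w$ is thin in $F\setminus(C(X)\cup E)$. The concatenation of $X$ and $X'$ is a CL sequence in $F\setminus\{w\}$, and every vertex of $N(w)\cap F$ that it does not cover lies in $E$. As long as there is such a vertex, append it with either sign. This stops after at most $|E|$ rounds.
\end{proof}

\section{Eight Parts in Countable Digraphs}

In this section, we prove our main result.

\theoEight*

We cover the vertices one at a time by CL steps. In a finite digraph, the steps could then be undone in reverse order. Here there is no last step, and a step may be dominated by infinitely many later ones. Our aim is to dominate so many steps by a few independent sets that \cref{lemm:kernel} applies to the rest.

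\paragraph{States and moves}
A \emph{state} consists of a finite signed set $P$ of \emph{pivots} and two sets $F_1,F_2\subseteq V(D)\setminus P$, one for each of two \emph{processes}. A vertex is \emph{covered} if it lies in $C(P)$. The state is \emph{valid} if every uncovered vertex that is thin in both $F_1$ and $F_2$ lies in $F_1\cap F_2$. We change the state by the following moves, where $\{i,j\}=\{1,2\}$.
\begin{itemize}
\item (Step in process $i$) Pick a signed vertex $p\in F_i$ and add it to $P$. Remove $C(p)$ from $F_i$, and remove the vertex $p$ from $F_j$.
\item (Lock in process $i$) Pick a signed vertex $p\in F_i$ and add it to $P$. Remove $C(\bar p)$ from $F_i$, and remove the vertex $p$ from $F_j$.
\item (Discard) Remove one vertex from both $F_1$ and $F_2$.
\item (Nominate) Add to $P$ a signed vertex whose underlying vertex is not yet a pivot, and remove this vertex from both $F_1$ and $F_2$.
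\end{itemize}
We also call a pivot a \emph{step} or a \emph{lock} of process $i$, according to the move that created it. A lock at $p$ ensures that no later step or lock of the same process dominates $p$. It changes $F_i$ exactly as a step at $\bar p$ would, but it does not cover what it removes, so it may destroy validity.

\begin{lemma} \label{lemm:moves}
Suppose that finitely many moves lead from $(P,F_1,F_2)$ to $(P',F_1',F_2')$. Let $E$ be the set of vertices that they discard or turn into pivots. For $i\in\{1,2\}$, let $X_i$ list the steps and locks made in process $i$, in order, with each lock $p$ replaced by $\bar p$. Then:
\begin{enumerate}[(1)]
\item $X_i$ is a CL sequence in $F_i$, and $F_i'=F_i\setminus(C(X_i)\cup E)$.
\item Every vertex outside $C(P')$ that is thin in $F_i'$ is thin in $F_i$.
\item If the first state is valid and all the moves are steps or nominations, then the last state is valid.
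\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate from the definition of the moves. A vertex outside $C(P')$ does not occur in $X_i$, so (2) follows from (1) and \cref{lemm:monotone}. For (3), let $w\notin C(P')$ be thin in both $F_1'$ and $F_2'$. By (2) and validity, $w\in F_1\cap F_2$. Steps and nominations remove only vertices that they cover, so $w\in F_1'\cap F_2'$.
\end{proof}

\paragraph{The construction}
Let $v_1,v_2,\dots$ list all vertices of $D$, with repetitions if $D$ is finite. We start from the valid state $(\emptyset,V(D),V(D))$ and proceed in stages, each of which makes finitely many moves and ends in a valid state.

Stage $n$ begins by covering $v_n$, if it is not yet covered. If $v_n\in F_1\cap F_2$, we step at $(v_n,+)$ in process $1$. Otherwise, by validity, there is an $i$ such that $v_n$ is not thin in $F_i$. Then $v_n$ has a neighbor in $F_i$. We step at this neighbor in process $i$, with a sign for which it covers $v_n$.

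Next, we \emph{examine} the oldest step $t$ that has not yet been examined, if there is one. Say that $t$ has sign $\sigma$ and belongs to process $j$, and let $i$ be the other process. We apply the first of the following rules that is applicable.
\begin{enumerate}[(a)]
\item If a lock of process $j$ dominates $t$, do nothing.
\item If some $w\in F_i\cap C(\bar t)$ is thin in $F_i$, take a CL sequence in $F_i\setminus\{w\}$ that covers $N(w)\cap F_i$. Step at its members in process $i$, and then nominate $(w,\sigma)$. This pivot dominates $t$, and we call it a \emph{sponsor for process} $j$.
\item If there is a finite sequence of steps and discards, followed by one lock $z$ in process $j$, such that
\begin{itemize}
\item $z$ dominates $t$,
\item no earlier lock of process $j$ dominates $z$, and
\item the resulting state is valid,
\end{itemize}
then make these moves.
\item Otherwise, declare $t$ to be \emph{open}.
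\end{enumerate}
The state remains valid by \cref{lemm:moves}(3) and the last condition in (c). Since each stage creates finitely many steps, every step is eventually examined.

Rule (c) looks ahead through all finite continuations, as is usual in priority arguments. Its failure therefore gives information about the entire future.

\begin{lemma} \label{lemm:key}
Let $t$ be an open step of process $j$. Let $m$ be a step of process $j$ that is made after the examination of $t$ and that dominates $t$. Then $m$ is not open.
\end{lemma}

Let us first see why this implies \cref{theo:eight}. Let $P$ be the set of all pivots ever created. It is a signed set, and it covers $V(D)$. Fix $j\in\{1,2\}$ and let $i$ be the other process. Let $Y_j$ be the set of sponsors for process $j$, let $Z_j$ be the set of locks of process $j$, and let $O_j$ be the set of open steps of process $j$ that no member of $Z_j$ dominates.

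The set $Y_j$ is independent. Indeed, once a sponsor for process $j$ has been nominated, it has no neighbor in $F_i$, and all later sponsors for process $j$ are taken from $F_i$.

Form a digraph on $O_j$ with an edge from $p$ to $q\ne p$ whenever $p$ dominates $q$. A step removes all that it covers from $F_j$, so each edge points from a later step to an earlier one. Hence this digraph is acyclic. By \cref{lemm:key}, all in-neighbors of $t\in O_j$ were created before $t$ was examined, so there are only finitely many of them. By \cref{lemm:kernel}, the digraph has a kernel $K_j$.

We claim that no member of $K_j\cup Z_j$ dominates another. This is clear for two members of $K_j$. A lock $z$ is not dominated by an earlier lock of process $j$, by rule (c). It is not dominated by an earlier step of process $j$, as that step would have removed $z$ from $F_j$. It is not dominated by a later step or lock of process $j$, as these lie outside $C(\bar z)$. Finally, $z$ dominates no member of $K_j$, by the definition of $O_j$. This proves the claim.

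Now divide each of the four sets
\[
Y_1,\qquad Y_2,\qquad K_1\cup Z_1,\qquad K_2\cup Z_2
\]
according to sign. This gives eight independent sets, four of each sign. Sponsors and locks belong to these sets. A step of process $j$ that is not open is dominated by a member of $Y_j\cup Z_j$, and an open one is dominated by a member of $K_j\cup Z_j$. Thus \cref{lemm:assemble} yields \cref{theo:eight}.

\subsection{Proof of \cref{lemm:key}}

Let $i$ be the other process, and let $\sigma$ be the sign of $t$ and $m$. Let $S=(P,F_1,F_2)$ and $S'=(P',F_1',F_2')$ be the states in which $t$ and $m$, respectively, are examined. Suppose that rule (a) does not apply to $m$. We show that rule (b) does. To this end, we return to $S$, imitate what process $i$ did afterwards, and try to turn $m$ into a lock.

Apply \cref{lemm:moves} to the moves from $S$ to $S'$. We get a finite set $E$ and a CL sequence $X_i$ in $F_i$ with
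\[
F_i'=F_i\setminus(C(X_i)\cup E).
\]
Since $m$ is a step of process $j$ made between $S$ and $S'$, we have $m\in E$ and $m\in F_j$, and $m$ does not occur in $X_i$. Starting from $S$, consider the following alternative sequence of moves.
\begin{enumerate}[1),noitemsep]
\item Step at the members of $X_i$ in process $i$, in order.
\item While the current set of process $j$ contains a vertex $x\in E\setminus C(m)$, step at $(x,-\sigma)$ in process $j$.
\item Discard the vertices of $E$ other than $m$.
\item Lock at $m$ in process $j$.
\end{enumerate}
The second part stops because $E$ is finite. It does not remove $m$, since $(x,-\sigma)$ covers $m$ only if $x\in C(m)$. The first and third parts do not remove $m$ from the set of process $j$ either, so the final lock is a legal move.

Let $S''=(P'',F_1'',F_2'')$ be the resulting state. All new pivots lie in $E$, and all of $E$ has been removed from both sets. Hence
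\begin{equation} \label{eq:same}
F_i''=F_i\setminus(C(X_i)\cup E)=F_i'.
\end{equation}
Moreover, each vertex of $E\cap F_j$ either lies in $C(m)$ or is removed by one of the steps in the first two parts. In both cases it is covered, so
\begin{equation} \label{eq:covered}
E\cap F_j\subseteq C(P'').
\end{equation}

The lock $m$ dominates $t$. No lock of process $j$ that is present in $S$ dominates $m$, because rule (a) does not apply to $m$ in $S'$. Yet $t$ is open, so rule (c) did not apply to $t$ in $S$. The only possible reason is that $S''$ is not valid. Therefore, there is a vertex $w\notin C(P'')$ that is thin in both $F_1''$ and $F_2''$ but does not lie in $F_1''\cap F_2''$.

By \cref{lemm:moves}(2), $w$ is thin in both $F_1$ and $F_2$. As $w$ is uncovered in the valid state $S$, it lies in $F_1\cap F_2$. By~\eqref{eq:covered}, we have $w\notin E$, so $w$ was not discarded. Since $w$ is uncovered in $S''$, it was not removed by a step. Thus $w$ was removed by the final lock, and only from the set of process $j$. This means that $w\in C(\bar m)$ and $w\in F_i''$.

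By~\eqref{eq:same}, the vertex $w$ lies in $F_i'\cap C(\bar m)$ and is thin in $F_i'$. Hence rule (b) applies to $m$ in $S'$, and $m$ is not open. \qed

\section{Two Parts in Digraphs of Any Cardinality}

We now prove \cref{theo:alpha,theo:universal}. As in~\cite{ES}, we work with a maximal independent set and a vertex that it fails to reach. The next lemma makes CL steps at both of them, with opposite signs, and shows that a digraph without a split stays without one.

\begin{lemma} \label{lemm:double}
Suppose that $D$ has no split, and let $S$ be a maximal independent set of $D$. Then there is a vertex $y\notin S$ such that
\[
R=V(D)\setminus\big(N^-[S]\cup N^+[\{y\}]\big)
\]
contains no neighbor of $y$, and $D[R]$ has no split.
\end{lemma}
\begin{proof}
The set $S$ is not a quasi-kernel, since otherwise $V(D)$ and $\emptyset$ would form a split. Pick $y\notin N^+[N^+[S]]$. No in-neighbor of $y$ lies in $N^+[S]$, so by the maximality of $S$, they all lie in $N^-[S]$. Hence $y$ has no neighbor in $R$.

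Suppose that $D[R]$ has a split $R^+,R^-$, with quasi-kernel $Q^+$ and quasi-sink $Q^-$. Give the sign $+$ to $y$ and to the vertices of $N^+[Q^+]\cap R^+$. Give the sign $-$ to the vertices of $S$ and of $N^-[Q^-]\cap R^-$. These four sets are disjoint, so this defines a signed set $P$, and $P$ covers $V(D)$. The set $Q^+\cup\{y\}$ is independent. There is no edge from $R$ to $S$, so $Q^-\cup(S\setminus N^-[Q^-])$ is independent too. Every member of $P$ is dominated by a member of one of these two sets. By \cref{lemm:assemble}, $D$ has a split, a contradiction.
\end{proof}

\theoAlpha*

\begin{proof}
Suppose that $D$ has no split, and put $R_0=V(D)$. By repeatedly applying \cref{lemm:double}, we get sets $R_0\supseteq R_1\supseteq\cdots$ and vertices $y_n\in R_n\setminus R_{n+1}$ such that $y_n$ has no neighbor in $R_{n+1}$. Then $\{y_0,y_1,\dots\}$ is an infinite independent set.
\end{proof}

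\subsection{Proof of \cref{theo:universal}}

Call a set $W\subseteq V(D)$ \emph{closed} if $D[W]$ has a split whose quasi-kernel and quasi-sink have no neighbors outside $W$.

\begin{lemma} \label{lemm:closed}
If every non-empty induced subdigraph of $D$ has a non-empty closed set, then $D$ has a split.
\end{lemma}
\begin{proof}
By transfinite recursion, partition $V(D)$ into sets $W_\alpha$, where $W_\alpha$ is non-empty and closed in $D-\bigcup_{\beta<\alpha}W_\beta$. For each $\alpha$, fix a split that shows this. Its quasi-kernel and quasi-sink have no neighbors in any later $W_\gamma$. Hence the union of all the quasi-kernels is independent, and so is the union of all the quasi-sinks. Uniting the corresponding parts gives a split of $D$.
\end{proof}

The hypothesis of \cref{theo:universal} passes to induced subdigraphs. By \cref{lemm:closed}, it is therefore enough to find a non-empty closed set in a non-empty digraph $D$ that satisfies it. Let $R_0$ be a component of $D$. If $R_0$ has a split, then it is closed, so assume that it has none.

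We construct connected sets $R_0\supseteq R_1\supseteq\cdots$ without a split. Given $R_n$, \cref{theo:alpha} shows that it contains an infinite independent set. Thus $D[R_n]$ has a universal vertex $s_n$, and $\{s_n\}$ is a maximal independent set of $D[R_n]$. Apply \cref{lemm:double} to this set, in $D[R_n]$ if $n$ is even and in the reverse of $D[R_n]$ if $n$ is odd. Let $y_n\ne s_n$ be the resulting vertex. Give $y_n$ the sign $+$ for even $n$ and $-$ for odd $n$, and give $s_n$ the other sign. Then
\[
R_n'=R_n\setminus\big(C(s_n)\cup C(y_n)\big)
\]
contains no neighbor of $y_n$ and has no split. Splits of all components of a digraph combine to a split of the digraph, so some component $R_{n+1}$ of $R_n'$ has no split.

We claim that $W=\bigcup_n(R_n\setminus R_n')$ is closed. The signed set of all $s_n$ and $y_n$ lies in $W$ and covers $W$, and the $y_n$ form an independent set. The vertex $y_{n+1}$ is a neighbor of $s_n$, has the same sign as $s_n$, and lies outside $C(s_n)$. Hence $y_{n+1}$ dominates $s_n$. By \cref{lemm:assemble} and its proof, $D[W]$ has a split with quasi-kernel $\{y_0,y_2,\dots\}$ and quasi-sink $\{y_1,y_3,\dots\}$.

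It remains to show that every neighbor $x$ of some $y_n$ lies in $W$. We have $x\in R_0$, so there is a largest $k\le n$ with $x\in R_k$. Suppose that $x\in R_k'$. Then $k<n$, because $y_n$ has no neighbor in $R_n'$. So $x$ lies in the same component of $R_k'$ as $y_n$, which is $R_{k+1}$. This contradicts the choice of $k$. Hence $x\in R_k\setminus R_k'\subseteq W$, which proves \cref{theo:universal}. \qed

\end{document}
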